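\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearest Neighbor Search in Near Linear Space\\ with Query Exponent $(4/3+o(1))/c^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $c$-approximate nearest neighbor search in Euclidean space with an index of near linear size. Panigrahy obtained query time about $n^{2.06/c}$ for large $c$. The exponent has since been lowered to $2/c^2$ by data-dependent hashing, and to $1.6/c^2$ by function inversion. We lower it to $4/(3c^2)+O(1/c^3)$ for arbitrary point sets, using $O((n+d)\log n)$ words. Our method thins out the hash buckets so that they are as cheap to invert as a random function, although each point stores only a constant number of extra vectors. For random instances we obtain the exponent $(4c^2-2)/(3c^4-2c^2+1)$ for every $c>1$. We prove that this exponent is optimal in a model that includes both explicit hash tables and Hellman chains.
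\end{abstract}

\section{Introduction}

In the $(r,cr)$-nearest neighbor problem we preprocess $n$ points of $\mathbb R^d$. Given a query that has a database point within distance $r$, we must report one within distance $cr$. Locality sensitive hashing \cite{IM} solves this with polynomially many hash tables. We ask how fast a query can be when the space is near linear.

Panigrahy \cite{Pan} probed many buckets of one table and obtained query time $n^\rho$ with $\rho\approx2.06/c$. Andoni and Indyk \cite{AI} improved the exponent to $O(1/c^2)$, and Kapralov \cite{Kap} to $4/(c^2+1)$. Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW} achieved space $n^{1+\rho_u+o(1)}$ and time $n^{\rho_q+o(1)}$ along the curve $c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}=\sqrt{2c^2-1}$. In near linear space this gives $(2c^2-1)/c^4$. They also showed that the curve is optimal for structures that store their buckets as explicit lists.

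McCauley \cite{McC} passed this barrier by replacing the lists with the function inversion structure of Fiat and Naor \cite{FN}, which builds on Hellman's chains \cite{Hel}. If saving a factor $t$ in space costs a factor $t^\lambda$ in time, the best exponent that the curve yields is
\[
\rho_\lambda(c)=\min(\rho_q+\lambda\rho_u)=\frac{\lambda(2c^2-1)}{\lambda c^4+(c^2-1)^2}.
\]
McCauley's exponent is $\rho_4(c)\sim1.6/c^2$, the best stated bound we know of. Dinur, Golovnev, Yan and Zhu \cite{DGYZ} recently lowered the cost per reported point in his inversion routine. An inversion still costs $t^3$, so the natural limit of that route is $\rho_3(c)\sim1.5/c^2$.

A random function can be inverted at cost $t^2$, which suggests the exponent $\rho_2(c)\sim4/(3c^2)$. But a locality sensitive function on an arbitrary point set is far from random. It can have many buckets of size close to $t$. These are too numerous to record, and they make the chains merge early. In addition, the data-dependent partitions of \cite{ALRW} are themselves too large to store.

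We get around both difficulties. First, we use spherical filters \cite{BDGL,Chr} that do not depend on the data. An entropy argument shows that, with rare exceptions, their buckets split into a few clusters of radius about $cr/\sqrt2$. This is the radius that Andoni and Razenshteyn \cite{AR} reach by data-dependent partitioning. Second, each point withdraws from those directions in which its neighbors already fill the buckets. We show that a constant number of vectors per point describes these directions well enough, and that a query from such a direction finds one of the neighbors instead.

The resulting exponent is $4/(3(c-1.7)^2)$. It is below $\rho_4(c)$ for $c\ge20$ and below $\rho_3(c)$ for $c\ge30$. One would like to have exactly $\rho_2(c)$ for every $c>1$ and every point set. We prove this only for random instances. For arbitrary point sets we lose a factor $1+O(1/c)$ in the exponent, and we claim no improvement for small $c$. We also show that $\rho_2(c)$ cannot be beaten by \emph{chain schemes}, a restricted model defined in the appendix. This is not a lower bound for general data structures.

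\section{Results}\label{results}

We work on a real RAM with $O(\log n)$-bit integers. The factor $c$ is a constant, $n\to\infty$, and the query is chosen independently of our random choices.

\begin{theorem}\label{main}
Fix $c\ge3$, let $\rho=\dfrac{4}{3(c-1.7)^2}$, and fix $0\le\sigma\le\rho/6$. For any $n$ points in the Euclidean space $\mathbb R^d$, the $(r,cr)$-nearest neighbor problem can be solved with probability $1-o(1)$ in
\[
\text{space } O\big((n^{1+\sigma}+d)\log n\big)\quad\text{and query time } O\big(d\log n+n^{\rho-2\sigma}\big).
\]
The same holds for the $L_1$ norm with approximation factor $c^2$.
\end{theorem}

In the \emph{random instance} the points are independent samples of $N(0,I_d)$, with $\omega(\log n)\le d\le n^{o(1)}$. The query is $\alpha p+\sqrt{1-\alpha^2}\,w$, where $p$ is a random database point, $w\sim N(0,I_d)$ and $\alpha=1-1/c^2$. Thus $p$ is about $c$ times closer to the query than the other points are.

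\begin{theorem}\label{random}
Fix $c>1$ and $\eps>0$. On the random instance, $p$ can be found with probability $1-o(1)$ in time $O(n^{\rho_2(c)+\eps})$, using $o(n)$ words besides the points. Every chain scheme that stores $n^{1+o(1)}$ chains and succeeds with probability at least $1/2$ has cost at least $n^{\rho_2(c)-o(1)}$.
\end{theorem}

For example, $\rho_2(2)=14/41\approx0.341$, while $\rho_4(2)=28/73\approx0.384$.

Both upper bounds come from one construction for a set $P$ of $n$ unit vectors. It uses the following notation.

\begin{itemize}
\item $L=\ln n$ and $K=\lceil\sqrt L\rceil$. A \emph{filter} is a tuple $g=(g_1,\dots,g_K)$ of vectors in $\mathbb R^d$, and $\bar g=\sum_kg_k/\sqrt K$. Integrals over filters are taken with respect to the standard Gaussian measure $\gamma$.

\item For a threshold $\eta=\Theta(\sqrt L)$, let $C(x)=\{g:\ip{g_k}{x}\ge\eta/\sqrt K\text{ for all }k\}$ and $\mu=\gamma(C(x))$. The \emph{bucket} of $g$ is $\{x\in P:g\in C(x)\}$.

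\item Each $x\in P$ has a \emph{weight} $\chi_x(g)\in[0,1]$ that vanishes outside $C(x)$. The \emph{load} of $g$ is $N(g)=\sum_x\chi_x(g)$.

\item Each filter has a set $\Lambda(g)\subseteq P$ of \emph{representatives}.
\end{itemize}

{\bf Construction of the index:} A table consists of $K$ lists, each of $M=\lceil\mu^{-1/K}\rceil$ independent standard Gaussian vectors. Its \emph{keys} are the $M^K$ filters that take one vector from each list. Draw $R$ independent tables. Call a key \emph{heavy} if its load exceeds $t$, and \emph{light} otherwise. Store the representatives of each heavy key. Cover the buckets of the light keys by chains of length $t$, and store only the ends of the chains.

{\bf Search algorithm:} Enumerate the keys with $\ip{\bar g}{q}\ge\eta_q$. At a heavy key, examine the representatives. At a light key, use the chains to try to recover a point of its bucket, and examine that point.

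\begin{theorem}\label{general}
Let $d=n^{o(1)}$, $0\le\eta_q\le\eta$ and $D\ge0$. Let $1\le t\le n^{1/3}$ and $t\le R\le n$ be integers, and fix $0<\eps<1/6$. Suppose that the weights can be evaluated in time $n^{o(1)}$, that $|\Lambda(g)|\le n^{o(1)}$, and that
\begin{align}
&\int N\min(t,N)\le n^{1+o(1)}\mu,\tag{A}\\
&\gamma\{g\in C(p):\operatorname{dist}(p,\Lambda(g))>D\}=O(\mu/R)\quad\text{for every }p\in P.\tag{B}
\end{align}
Then the index takes $n^{1+o(1)}R/t^2$ words besides the points and weights, and a search takes time $n^{o(1)}Rt\,e^{(\eta^2-\eta_q^2)/2}$. If a unit vector $q$ and a point $p\in P$ satisfy
\begin{equation}
\int_{C(p)\cap\{\ip{\bar g}{q}\ge\eta_q\}}\min\Big(t,\sum_{\|x-p\|\le D}\chi_x\Big)\ \ge\ n^{2\eps}\,\frac{t\mu}{R},\tag{C}
\end{equation}
then with probability $1-o(1)$ the search for $q$ examines a point within distance $D$ of $p$.
\end{theorem}

Section \ref{prelim} collects some known facts and an inversion lemma. Section \ref{secrandom} applies Theorem \ref{general} to the random instance, where no thinning is needed. Section \ref{secgeneral} proves Theorems \ref{general} and \ref{main}. Section \ref{impl} discusses the preprocessing, and the appendix proves the lower bound.

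\section{Preliminaries}\label{prelim}

Let $\Phi(x)$ be the probability that a standard normal variable exceeds $x$. For $x\ge0$ we have $\Omega(e^{-x^2/2}/(1+x))\le\Phi(x)\le e^{-x^2/2}$. Hence
\[
\mu=e^{-\eta^2/2}n^{-o(1)},\qquad M=n^{o(1)},\qquad 1\le M^K\mu\le2^K=n^{o(1)}.
\]
For $h\in\mathbb R^d$, let $g+h$ be the filter obtained by adding $h/\sqrt K$ to every $g_k$. This changes $\bar g$ to $\bar g+h$, and a direct computation gives the first fact.

\begin{fact}\label{shift}
The density of $\gamma$ at $g+h$ is $\exp(-\ip{\bar g}{h}-\|h\|^2/2)$ times its density at $g$.
\end{fact}

\begin{fact}[Verd\'u \cite{Ver}]\label{verdu}
Let $\nu,\nu'$ be distributions on $\mathbb R^d$ with finite second moments. Put $\xi_u=\sqrt u\,Z+W$, with $W\sim N(0,I)$ independent of $Z$. Let $m_\nu(u,\xi)$ be the mean of $Z$ given $\xi_u=\xi$, computed under the prior $\nu$. Then
\[
2\,\mathrm{KL}(\nu\|\nu')=\int_0^\infty\E_{Z\sim\nu}\|m_\nu(u,\xi_u)-m_{\nu'}(u,\xi_u)\|^2\,du.
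\]
\end{fact}

\begin{fact}[Motzkin and Straus \cite{MS}]\label{turan}
If a graph has independence number at most $A$ and vertex weights $w_x\ge0$, then $\sum w_xw_y\ge(\sum_x w_x)^2/A$. The left sum is over ordered pairs of equal or adjacent vertices.
\end{fact}

\begin{fact}[Kedlaya and Umans \cite{KU}]\label{hash}
A polynomial of degree less than $2t\le2n$ over a field of size $2^{O(\log n)}$ can be preprocessed into $t^2\log^{O(1)}n$ space so that it can be evaluated in time $\log^{O(1)}n$. This gives $2t$-wise independent functions on $O(\log n)$-bit strings with the same costs.
\end{fact}

{\it Inverting a function with few collisions:} The next lemma is a variant of the analysis of Hellman's chains by Fiat and Naor \cite{Hel,FN}. We need to recover just one element of a target set.

\begin{lemma}\label{invert}
Let $f$ be a function on a set $\Omega$ of size a power of two, with $O(\log n)$-bit arguments and values. Put $\pi(y)=|f^{-1}(y)|/|\Omega|$, and suppose that $mt\max_y\pi(y)\le\beta$ and $mt^2\sum_y\pi(y)^2\le\beta$, where $\beta<1/2$. There is a randomized structure, consisting of $O(m)$ words and a $2t$-wise independent function, with the following properties. On input $y$ it evaluates $f$ at most $2t$ times and outputs at most one preimage of $y$. For every $\Omega^*\subseteq\Omega$ of density $\omega$, with probability at least $(1-2\beta)^2/(1+1/(mt\omega))$, some $w\in\Omega^*$ is output on input $f(w)$.
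\end{lemma}

\begin{proof}
Let $a$ be a $2t$-wise independent map from values to $\Omega$. A chain starts at a uniform $w_1$ and has $y_s=f(w_s)$ and $w_{s+1}=a(y_s)$, up to $y_t$. Generate $m$ chains from independent starts. Keep a chain if its values are distinct and occur on no other chain, and store its start under its last value.

On input $y$, iterate $f\circ a$ at most $t-1$ times, stopping at the first stored value. Replay that chain and look for a preimage of $y$. If $w$ lies on a kept chain, this procedure outputs $w$ on input $f(w)$.

Let $Z$ count the positions on kept chains that hold an element of $\Omega^*$. Any specified outcome of one or two chains in which all values are distinct has the same probability as it has under independent uniform sampling. So $\E Z^2\le mt\omega+(mt\omega)^2$.

Now consider $t$ independent uniform elements, one of which is conditioned to lie in $\Omega^*$. Their values $y_1,\dots,y_t$ contain a repetition with probability at most $t\max\pi+t^2\sum\pi^2\le2\beta/m$. Suppose they are distinct and form one chain. Another chain draws fresh uniform elements until it meets these values or enters a cycle. So it meets them with probability at most $t\sum_s\pi(y_s)$, and the mean of this quantity is also at most $2\beta/m$. Therefore $\E Z\ge(1-2\beta)mt\omega$. The lemma follows from $\Pr[Z>0]\ge(\E Z)^2/\E Z^2$.
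\end{proof}

\section{Random Instance in Euclidean Space}\label{secrandom}

We prove the upper bound of Theorem \ref{random}. Normalize all vectors. With probability $1-o(1)$, all inner products between distinct database points are $o(1)$ and $\ip pq=\alpha+o(1)$. For a small $\eps>0$ set
\[
\eta^2=2(1+\eps)L,\qquad \kappa=\frac{\alpha\sqrt{1-\alpha^2}}{2+\alpha^2}\,\eta,\qquad \eta_q=\alpha\eta+\sqrt{1-\alpha^2}\,\kappa=\frac{3\alpha}{2+\alpha^2}\,\eta\le\eta .
\]
Let $t=\lceil e^{\kappa^2/2}n^{4\eps}\rceil$ and $R=\lceil t^2n^{-\eps}\rceil$. Since $\kappa\le\eta/4$, we have $t\le n^{1/3}$. Take $D=0$ and let $\chi_x$ be the indicator of $C(x)$. Let $\Lambda(g)$ be the bucket of $g$ if it has at most $\lceil2/\eps\rceil$ points, and empty otherwise.

Fix a constant $k$. The sum $z$ of $k+1$ distinct points has $\|z\|^2=k+1+o(1)$. If these points all lie in the bucket of $g$, then $\ip{\bar g}{z}\ge(k+1)\eta$. This event has measure at most $\mu n^{-k(1+\eps)+o(1)}$. Taking $k=1$ gives $\int N^2\le2n\mu$, which implies (A). Taking $k=\lceil2/\eps\rceil$ and summing over the at most $n^k$ choices of companions for $p$ gives (B).

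The component of $\bar g$ orthogonal to $p$ is independent of the event $C(p)$. So the left side of (C) is at least $\mu\,\Phi(\kappa+o(\eta))=\mu e^{-\kappa^2/2}n^{-o(1)}$, and (C) holds.

By Theorem \ref{general} the index has size $n^{1-\eps+o(1)}$. Since
\[
3\kappa^2+\eta^2-\eta_q^2=\frac{2(1-\alpha^2)}{2+\alpha^2}\,\eta^2=\rho_2(c)\,\eta^2,
\]
the search time is $n^{\rho_2(c)+O(\eps)}$. Rescaling $\eps$ completes the proof.

\section{Generalizing to Arbitrary Point Sets}\label{secgeneral}

\subsection{Proof of Theorem \ref{general}}

In each list, the number of vectors that pass the threshold for a given point is binomial with mean at most $2$. So, except with probability $n^{-\omega(1)}$, every point lies in at most $B=\lceil L\rceil^K=n^{o(1)}$ buckets of every table. Its keys can then be listed in time $n^{o(1)}$. Each key has distribution $\gamma$, so by (A) and Markov's inequality, with probability $1-o(1)$,
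\begin{equation}\label{loads}
\sum_{\text{keys }g}N(g)\min(t,N(g))\le Rn^{1+o(1)}.
\end{equation}
We redraw the tables if either event fails. By \eqref{loads} there are at most $Rn^{1+o(1)}/t^2$ heavy keys. We store them in a dictionary together with their representatives.

{\it The chains.} Let $\Omega=[R]\times P\times[B]\times[n^2]$, padded to a power of two. Let $g$ be the $j$th key of $x$ in table $i$. Define $f(i,x,j,k)$ to be the name of $g$ if $g$ exists, $g$ is light, and $k\le n^2\chi_x(g)$. Give every other element of $\Omega$ a value of its own. Then $f$ can be evaluated in time $n^{o(1)}$. Moreover $\max\pi\le t/(Rn)$, and $\sum\pi^2\le n^{o(1)}/(Rn)$ by \eqref{loads}. Apply Lemma \ref{invert} with $m=\lceil Rn^{1-\eps}/t^2\rceil$, so that $\beta=o(1)$. The chains, the Gaussian vectors and the function of Fact \ref{hash} all fit in $n^{1+o(1)}R/t^2$ words.

{\it The time.} Sort each list by inner product with $q$. Enumerate the keys depth first, extending a prefix only if its best completion reaches the threshold. This takes time $n^{o(1)}$ per table and per key found. The expected number of keys found is $RM^K\Phi(\eta_q)\le n^{o(1)}Re^{(\eta^2-\eta_q^2)/2}$, and each costs $tn^{o(1)}$. We abort when the time exceeds $L$ times the resulting bound, which happens with probability $o(1)$.

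{\it The success probability.} Let $\mathcal G$ be the set of $g\in C(p)$ with $\ip{\bar g}{q}\ge\eta_q$ and $\operatorname{dist}(p,\Lambda(g))\le D$. Let $W_i$ be the sum of the integrand of (C) over the keys of table $i$ that lie in $\mathcal G$. By (B) and (C), $\E W_i\ge(n^{2\eps}-O(1))t/R$.

We always have $W_i\le tM^K=n^{O(1)}$, and $W_i\le tB$ except with probability $n^{-\omega(1)}$. So truncating $W_i$ at $tB$ changes its mean negligibly. The truncated variables are independent, and the variance of their sum is at most $tB$ times its mean. By Chebyshev's inequality, $\sum_iW_i\ge n^{2\eps}t/2$ with probability $1-o(1)$.

If some key in $\mathcal G$ is heavy, one of its representatives is within $D$ of $p$, and we are done. Otherwise let $\Omega^*$ consist of the elements $(i,x,j,k)$ with $\|x-p\|\le D$ that $f$ maps to a key in $\mathcal G$. Allowing for rounding, $|\Omega^*|\ge n^2\sum_iW_i-RnB$. Hence $mt\omega\ge n^{\eps-o(1)}$, and by Lemma \ref{invert} the search recovers an element of $\Omega^*$ with probability $1-o(1)$. \hfill$\Box$

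\subsection{Choice of Representatives}\label{secreps}

Call a set \emph{separated} if its pairwise distances exceed $D$. In this subsection we assume that
\begin{equation}\label{radius}
\eta D\ge(2+\Omega(1))\big(\sqrt L+\sqrt{\ln R}\big).
\end{equation}
For $g\in C(x)$, the vector $\bar g$ behaves like $\eta x$ plus Gaussian noise. The identity of $x$ has entropy at most $L$, and this limits how uncertain its position can be given $\bar g$. We need a bound that survives conditioning on a rare event.

\begin{lemma}\label{info}
Let $Y$ take at most $n$ values in $\mathbb R^d$, let $Z$ have finite second moment, and let $J=\E_Y\mathrm{KL}(\mathrm{law}(Z|Y)\,\|\,N(Y,I))$. Then
\[
\big(\E\|Y-\E[Y|Z]\|^2\big)^{1/2}\le\sqrt{2L}+\sqrt{2J}.
\]
\end{lemma}

\begin{proof}
In the notation of Fact \ref{verdu}, let $m_0,m_1,m_2$ be the estimates of $Z$ from $\xi_u$ under the priors $\mathrm{law}(Z|Y)$, $\mathrm{law}(Z)$ and $N(Y,I)$. Use the norm $\|m\|_*^2=\int_0^\infty\E\|m\|^2\,du$. Averaging Fact \ref{verdu} over $Y$ gives $\|m_0-m_1\|_*^2=2I(Y;Z)\le2L$ and $\|m_0-m_2\|_*^2=2J$.

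Now $m_2=(Y+\sqrt u\,\xi_u)/(1+u)$. So $(1+u)(m_2-m_1)$ is $Y$ minus a function of $\xi_u$. As $\xi_u$ depends only on $Z$ and independent noise, the mean square of this vector is at least $\E\|Y-\E[Y|Z]\|^2$. Since $\int_0^\infty(1+u)^{-2}du=1$, the same lower bound holds for $\|m_2-m_1\|_*^2$. Apply the triangle inequality.
\end{proof}

\begin{lemma}\label{cluster}
There is $A=O(L)$ such that for every $P'\subseteq P$ we can mark some pairs $(x,g)$, with $x\in P'$ and $g\in C(x)$, so that the following hold.
\begin{itemize}
\item The number $X(g)$ of points marked for $g$ satisfies $\int X\le|P'|\mu/R$.
\item In every bucket, every separated set of unmarked points of $P'$ has size at most $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Begin with all pairs marked, so that $\int X=|P'|\mu$. While $\int X>|P'|\mu/R$, do the following.

Draw $(x,g)$ from counting measure times $\gamma$, restricted to the marked pairs and normalized. Compare this with the distribution in which $x$ is uniform in $P'$ and $g=g'+\eta x$ with $g'\sim\gamma$. On $C(x)$ we have $\ip{\bar g}{x}\ge\eta$. So by Fact \ref{shift} the ratio of the two densities is at most $R\mu^{-1}e^{-\eta^2/2}=Rn^{o(1)}$. By the chain rule and data processing, Lemma \ref{info} applies to $Y=\eta x$ and $Z=\bar g$ with $J\le\ln R+o(L)$.

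Put $z(g)=\E[x|\bar g]$. By \eqref{radius} there is a constant $\zeta>0$ with $\E\|x-z(g)\|^2\le(1-2\zeta)D^2/2$. Unmark the pairs with $\|x-z(g)\|^2\le(1-\zeta)D^2/2$. By Markov's inequality this removes at least a $\zeta$ fraction of $\int X$. The process therefore stops after $O(L)$ rounds.

Suppose $x_1,\dots,x_k$ are separated and were unmarked for $g$ in the same round. Then
\[
k(k-1)D^2\le\sum_{i,j}\|x_i-x_j\|^2\le2k\sum_i\|x_i-z(g)\|^2\le k^2(1-\zeta)D^2,
\]
so $k\le1/\zeta$. Summing over the rounds gives $A=O(L)$.
\end{proof}

\begin{lemma}\label{reps}
There are representatives with $|\Lambda(g)|=O(L^3)$ that satisfy (B).
\end{lemma}

\begin{proof}
Given $P'\subseteq P$ and $g$, cover the points of $P'$ in the bucket greedily. In each of $\lceil2AL\rceil+1$ steps, choose the point that has the most uncovered points within distance $D$.

Suppose more than $2X(g)$ points are uncovered. Then over half of them are unmarked. A maximal separated subset of the unmarked ones has size at most $A$ and covers them all. So the step covers at least a $1/(2A)$ fraction of the uncovered points. It follows that at most $2X(g)$ points are uncovered at the end.

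Integrating over $g$, at least half of the points $p\in P'$ are left uncovered only on a subset of $C(p)$ of measure at most $4\mu/R$. Start with $P'=P$, remove such points, and repeat $O(L)$ times until none remain. Let $\Lambda(g)$ be the set of all points chosen for $g$.
\end{proof}

\subsection{Choice of Weights}

The weights must keep the loads small while serving queries from every direction. The next lemma reduces the directions to a constant number of types. Its proof is an energy argument in the style of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{net}
Let $0<\zeta<1$. To each vector $u$ of norm at most $2$ in a Euclidean space assign a positive semidefinite matrix $\Sigma_u$ of trace at most $1$. There is a set $\mathcal T$ of such vectors, of size bounded in terms of $\zeta$ alone, such that every unit vector $s$ has some $u\in\mathcal T$ with $\|s-u\|\le1$ and $(s-u)^T\Sigma_u(s-u)\le\zeta$.
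\end{lemma}

\begin{proof}
Let $\mathcal T$ be the following tree of depth $\lceil2/\zeta\rceil$ with root $0$. The children of $u$ are the vectors $u\pm\sqrt{\zeta/2}\,e$ of norm at most $2$. Here $e$ ranges over those members of an orthonormal eigenbasis of $\Sigma_u$ whose eigenvalue is at least $\zeta/2$. There are at most $4/\zeta$ children.

Suppose $\|s-u\|\le1$ but $(s-u)^T\Sigma_u(s-u)>\zeta$. The eigenvalues below $\zeta/2$ contribute at most $\zeta/2$. So one of the vectors $e$ has $\ip{s-u}{e}^2>\zeta/2$, and moving to a suitable child decreases $\|s-u\|^2$ by more than $\zeta/2$. Starting from the root, this happens fewer than $2/\zeta$ times.
\end{proof}

Order $P$ arbitrarily. Let $N_p(g)$ be the sum of $\chi_x(g)$ over the points $x$ that precede $p$ and are within distance $D$ of it.

\begin{lemma}\label{weights}
Let $d=O(L)$, $\eta^2\ge L$, $0<\kappa\le\eta/4$, $D\le1$ and $1\le t\le n^{1/3}$, and fix $0<\eps<1/6$. For large $n$ there are weights, each described by $O(1)$ vectors and computable in time $n^{o(1)}$, such that for every $p\in P$:
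\begin{enumerate}
\item[(i)] $\int\chi_p\min(t,N_p+\chi_p)=O(\mu)$;
\item[(ii)] for every $s\perp p$ of norm $\kappa$, the set $H_s=\{g\in C(p):\ip{\bar g}{s}\ge\kappa^2-2\eps L\}$ satisfies
\[
\int_{H_s}\min(t,N_p+\chi_p)\ge\mu\,e^{-\kappa^2/2}\,n^{-3\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define the smoothed half-space
\[
\psi_u(g)=\min\big\{1,\ \exp\big((\ip{\bar g}{u}-\|u\|^2)/\eps\big)\big\}.
\]
Each point $x$ receives a set $\mathcal U_x$ of vectors that are orthogonal to $x$ and have norm at most $2\kappa$. Its weight on $C(x)$ is $\chi_x=\max_{u\in\mathcal U_x}\psi_u$, or $0$ if $\mathcal U_x$ is empty. Write $u_x(g)$ for a maximizer.

{\it The construction.} We choose the sets in order, so $N_p$ is known when we reach $p$. For $u\perp p$ with $\|u\|\le2\kappa$, let
\[
\Gamma(u)=\frac1\mu\int_{C(p)}\psi_u\min(t,N_p).
\]
Call $u$ \emph{free} if $\Gamma(u)\le1$, and in that case put $\Sigma_u=uu^T$.

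If $u$ is not free, consider the pairs $(g,x)$ where $g\in C(p)$ and $x$ is one of the points counted in $N_p$. Give them the probability density
\begin{equation}\label{tilt}
\frac{\psi_u(g)\,\chi_x(g)\,\min(1,t/N_p(g))}{\mu\,\Gamma(u)}
\end{equation}
with respect to $\gamma$ times counting measure. With expectations under this distribution, put
\[
\Sigma_u=uu^T+\E\big[\eta^2xx^T+u_x(g)u_x(g)^T+\bar g\bar g^T\big].
\]
The marginal density of $g$ is at most $t\psi_u(g)/\mu$. So Jensen's inequality gives $\exp(\E\|\bar g\|^2/4)\le(t/\mu)2^{d/2}=n^{O(1)}$. Hence every $\Sigma_u$ has trace $O(L)$.

Apply Lemma \ref{net}, rescaled, to these quadratic forms on $p^\perp$. We get a set $\mathcal T$ of constant size such that every $s$ as in (ii) can be written $s=u+v$ with
\begin{equation}\label{small}
u\in\mathcal T,\qquad\|v\|\le\kappa,\qquad v^T\Sigma_uv\le(\eps^2L)^2/10.
\end{equation}
In particular $|\ip uv|\le\eps^2L$. Let $\mathcal U_p$ be the set of free members of $\mathcal T$. The integral in (i) is then at most $(|\mathcal T|+1)\mu$. To prove (ii), take $u$ and $v$ from \eqref{small}.

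{\it Case 1: $u$ is free.} Here $p$ itself supplies the weight. Conditioned on $C(p)$, the projection of $\bar g$ onto $p^\perp$ is standard Gaussian. Substitute $s+w$ for this projection, with $w$ standard Gaussian. This introduces the factor $\exp(-\kappa^2/2-\ip ws)$.

With probability $1-o(1)$, both $|\ip ws|$ and $|\ip wu|$ are at most $\eps^2L$. In that event $g\in H_s$, and $\ip{\bar g}{u}-\|u\|^2=\ip vu+\ip wu\ge-2\eps^2L$, so $\chi_p(g)\ge n^{-2\eps}$. Thus $\int_{H_s}\chi_p\ge(1-o(1))\mu e^{-\kappa^2/2}n^{-2\eps-\eps^2}$, which suffices.

{\it Case 2: $u$ is not free.} We move the weight of the earlier points into $H_s$ by a translation. Call a pair $(g,x)$ \emph{good} if
\[
\eta|\ip vx|,\ |\ip v{u_x(g)}|,\ |\ip v{\bar g}|\le\eps^2L,\qquad
\ip{\bar g}{u}\ge\|u\|^2-\eps L,\qquad \ip{\bar g}{p}\le2\eta .
\]
Under \eqref{tilt}, the first group of conditions fails with probability at most $1/10$, by \eqref{small} and Markov's inequality. Where the next condition fails we have $\psi_u\le1/n$, so it fails with probability at most $t/n$. The last fails with probability at most $(t/\mu)e^{-2\eta^2}=o(1)$.

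The good pairs therefore have probability at least $1/2$. Let $N^*(g)$ be the sum of $\chi_x(g)$ over the $x$ for which $(g,x)$ is good. Since $N^*\le N_p$ and $\Gamma(u)>1$,
\begin{equation}\label{goodmass}
\int_{C(p)}\min(t,N^*)\ge\int_{C(p)}\psi_uN^*\min(1,t/N_p)\ge\mu/2.
\end{equation}

Let $h=v+bp$ with $b=2\eps^2L/\eta$. Every good pair has the following three properties.

First, $\chi_x(g+h)\ge n^{-2\eps}\chi_x(g)$. Indeed, $D\le1$ gives $\ip px\ge1/2$, so $\ip hx\ge0$ and the translation maps $C(x)$ into itself. Also $|\ip h{u_x(g)}|\le\eps^2L+2\kappa b\le2\eps^2L$.

Second, $g+h\in H_s$. Indeed, $\ip hp\ge0$. Using $\kappa^2=\|u\|^2+\ip uv+\ip vs$, we also have
\[
\ip{\bar g+h}{s}-\kappa^2=\big(\ip{\bar g}{u}-\|u\|^2\big)+\ip{\bar g}{v}-\ip uv\ge-\eps L-2\eps^2L\ge-2\eps L .
\]

Third, $\ip{\bar g}{h}\le5\eps^2L$ and $\|h\|^2\le\kappa^2+4\eps^4L$. By Fact \ref{shift}, the density at $g+h$ is at least $e^{-\kappa^2/2}n^{-6\eps^2}$ times the density at $g$.

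The vector $h$ does not depend on the pair. Translating \eqref{goodmass} by $h$ therefore gives
\[
\int_{H_s}\min(t,N_p)\ge\tfrac12\,\mu\,e^{-\kappa^2/2}\,n^{-2\eps-6\eps^2},
\]
which proves (ii) because $\eps<1/6$.
\end{proof}

Part (i) controls only collisions between nearby points. Lemma \ref{cluster} shows that this is enough.

\begin{lemma}\label{load}
If \eqref{radius} holds, the weights of Lemma \ref{weights} satisfy (A).
\end{lemma}

\begin{proof}
Mark pairs as in Lemma \ref{cluster} with $P'=P$. Fix $g$, and let $N^\circ$ be the total weight of its unmarked points. Either $N\le2N^\circ$ or $N\le2X$, so
\[
N\min(t,N)\le4N^\circ\min(t,N^\circ)+2tX .
\]
Let $W$ be the total weight of the unmarked points $p$ in the bucket with $N_p+\chi_p\le N^\circ/(4A)$. Join two of these points if they are within distance $D$. Fact \ref{turan} gives $W^2/A\le2W\cdot N^\circ/(4A)$, so $W\le N^\circ/2$. The other unmarked points thus have weight at least $N^\circ/2$, and
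\[
N^\circ\min(t,N^\circ)\le8A\sum_p\chi_p\min(t,N_p+\chi_p).
\]
Integrating, and using (i) and $t\le R$, we get $\int N\min(t,N)=O(Ln\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\it Reduction to the sphere.} Take $r=1$ and let $\delta>0$ be a small constant. We use random Fourier features \cite{RR}, as in \cite{Chr}. Draw $w_1,\dots,w_k$ from $N(0,\delta^2I)$ and map $x$ to the unit vector $k^{-1/2}(\cos\ip{w_j}{x},\sin\ip{w_j}{x})_{j\le k}$.

The squared distance between the images of $x$ and $q$ is an average of $k$ independent bounded variables with mean $2(1-e^{-\delta^2\|x-q\|^2/2})$. By Hoeffding's inequality, some $k=O(L)$ ensures the following with probability $1-o(1)$. Database points within distance $1$ of the query are mapped to within $\delta$ of its image. Points farther than $c$ are mapped farther than $(c-0.01)\delta$ from it. For the $L_1$ norm, take Cauchy coordinates with $\E\cos\ip{w_j}{x}=e^{-\delta^2\|x\|_1/2}$; then $\|x-q\|_1$ replaces $\|x-q\|^2$.

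The map takes $O(d\log n)$ space and time, and from now on we work with the images. Let $\|p-q\|\le\delta$ and put $D=(c-1.01)\delta$. The search reports any examined point within $(c-0.01)\delta$ of $q$. So it suffices to examine a point within $D$ of $p$.

{\it Parameters.} Let $\rho'=4/(3(c-1.69)^2)<\rho$, and take $\delta$ and $\eps$ small in terms of $c$. Set
\[
\Delta=\sqrt{3\rho'L},\qquad\eta=\Delta/\delta,\qquad\kappa=\Delta/3,\qquad t=\lceil n^{\rho/6-\sigma}\rceil,\qquad R=\lceil n^{\rho/6-\eps}\,t\rceil .
\]
Then $\ln R\le\rho L/3$, and so
\[
\eta D=2\sqrt L\Big(1+\frac{0.68}{c-1.69}\Big),\qquad \sqrt L+\sqrt{\ln R}\le\sqrt L\Big(1+\frac{2/3}{c-1.7}\Big).
\]
For $c\ge3$ this gives \eqref{radius}. Lemmas \ref{reps}, \ref{weights} and \ref{load} now provide representatives and weights that satisfy (A) and (B).

{\it Condition (C).} Let $\theta$ be the angle subtended by a chord of length $\delta$. Put $\kappa'=\kappa-2\eps L/\kappa>0$ and $\eta_q=\eta\cos\theta+\kappa'\sin\theta$. Since $\kappa'\le\eta\delta/2\le\eta\tan(\theta/2)$, we have $\eta_q\le\eta$.

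Write $q=p\cos\theta'+e\sin\theta'$, where $0\le\theta'\le\theta$ and $e\perp p$ is a unit vector. Take $s=\kappa e$. Every $g\in H_s$ has
\[
\ip{\bar g}{q}\ge\eta\cos\theta'+\kappa'\sin\theta'\ge\min(\eta,\eta_q)=\eta_q,
\]
because the middle expression is concave in $\theta'$. By Lemma \ref{weights}(ii), the left side of (C) is at least $\mu n^{-\rho'/6-3\eps}$. The right side is at most $\mu n^{-\rho/6+3\eps}$. So (C) holds for small $\eps$.

{\it Costs.} We have $\sin\theta\le\delta$ and $\sin\theta\cos\theta\ge\delta(1-\delta^2)$. Therefore
\[
\eta^2-\eta_q^2\le\Delta^2-2(1-\delta^2)\kappa'\Delta\le(\rho'+2\delta^2\rho'+12\eps)L\le\rho L .
\]
Also $Rt=O(n^{\rho/2-2\sigma-\eps})$. By Theorem \ref{general} the search takes time $n^{\rho-2\sigma-\eps+o(1)}$, and the index has size $n^{1+\sigma-\eps+o(1)}$. The images of the points and the sets $\mathcal U_x$ take $O(n\log n)$ further words. \hfill$\Box$

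\section{Implementation Discussion}\label{impl}

The index can be built in randomized polynomial time. The marks of Lemma \ref{cluster} are used only in the analysis. The construction itself needs three kinds of integrals: the numbers $\Gamma(u)$, the matrices $\Sigma_u$ at the nodes of $\mathcal T$, and the measures of the uncovered sets in Lemma \ref{reps}. Each is obtained from expectations, under $\gamma$ conditioned on $C(p)$, of efficiently computable variables of polynomial variance. Polynomially many samples estimate all of them to within $n^{-2}$ with high probability. Errors of this size change only constant factors in the proofs. The heavy keys are found by listing the at most $RnB$ pairs of a point and one of its keys.

We have not optimized the preprocessing time, which is well above the $n^{1.013+o(1)}$ of \cite{McC}. The constant in Lemma \ref{net} is also very large, so Theorem \ref{main} should be read as a statement about exponents.

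\section{Appendix}

\subsection{Chain Schemes}

A chain scheme for the random instance $x_1,\dots,x_n$ is specified in three stages.
\begin{enumerate}
\item Before seeing the data, it fixes a set $V$ of $n^{O(1)}$ buckets, divided into tables. It also fixes a table $\mathrm{next}(y)$ for each bucket $y$, a set $I(q)\subseteq V$ for each query $q$, and a length $\ell$.
\item Given the data, it chooses for each table $j$ an arbitrary map $h_j$ from $[n]$ to the buckets of that table.
\item A uniformly random function $a:V\to[n]$ is drawn. A chain moves from a pair $(j,i)$ to the pair $(\mathrm{next}(y),a(y))$, where $y=h_j(i)$. Knowing the data and $a$, the scheme selects any $S$ chains of at most $\ell$ pairs each.
\end{enumerate}
Let $\mathcal L_y$ be the set of $i$ such that a selected chain contains a pair $(j,i)$ with $h_j(i)=y$. The scheme succeeds if the index of $p$ lies in $\mathcal L_y$ for some $y\in I(q)$. With $\mu_y=\Pr[y\in I(q)]$, its cost is
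\[
T=\ell\,\sum_y\mu_y\,(1+\E|\mathcal L_y|).
\]
That is, it pays for one chain traversal per bucket probed and per point retrieved.

Explicit lists of points, as in \cite{ALRW}, are the case $\ell=1$. Hellman tables and rainbow tables correspond to different choices of $\mathrm{next}$. The structure of Section \ref{secrandom} fits the model, at a loss of $n^{o(1)}$, if its function $a$ is fully random and each table is split according to the index in $[B]$.

\subsection{The Lower Bound of Theorem \ref{random}}

We combine collision counting, as in Barkan, Biham and Shamir \cite{BBS} and its extension by Sieradzki \cite{Sie}, with hypercontractivity, as in \cite{ALRW}. Write $\lesssim$ for inequalities that hold up to a factor $n^{o(1)}$. We may assume $n\le S\lesssim n$. Since $\sum_y\mu_y\ge1/2$, we may also assume $\ell\le n$.

Let $v_y(x)=\Pr[y\in I(q)\mid p=x]$. Buckets with $\mu_y<1/(n|V|)$ contribute at most $1/n$ to the success probability. Over the other buckets we therefore have $\E\sum_y\sum_{i\in\mathcal L_y}v_y(x_i)\ge n/2-1$. Terms below $1/(S\ell)$ contribute at most $1$ to this sum.

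By dyadic pigeonholing there are numbers $\nu$ and $U\ge1$ with the following property. Let $V'=\{y:\nu/2<\mu_y\le\nu\}$. Call $(j,i)$ \emph{useful} if $y=h_j(i)$ lies in $V'$ and $v_y(x_i)\ge1/U$. Then the number $Z$ of distinct useful pairs on selected chains has $\E Z\gtrsim nU$. As $Z\le S\ell$, it follows that $\ell\gtrsim U$.

Let $F$ be the number of all useful pairs, and let $G$ be the number of buckets that have one. With $\beta=\max_{y\in V'}\Pr_x[v_y(x)\ge1/U]$,
\[
\E F\le n\beta|V'|,\qquad \E G\le\min(1,n\beta)|V'|,\qquad\beta/U\le\nu .
\]

\begin{lemma}\label{coverage}
With probability at least $1-e^{-n}$ over $a$, every selection of chains has $Z\lesssim S+\ell F/n+\sqrt{SG}$.
\end{lemma}

\begin{proof}
There are $e^{O(S\log n)}$ choices of starts and lengths. Fix one, and let $\lambda$ be a large multiple of $S\log n$. Reveal $a$ along the chains. Each newly revealed value is a \emph{draw}: a uniform pair from a table determined by the past.

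We use a standard bound. Suppose $Y$ events of an adapted sequence occur, and their conditional probabilities sum to $Y'$. Then $e^{Y-2Y'}$ and $e^{Y'/2-Y}$ have mean at most $1$. So $Y\le2Y'+\lambda$ and $Y'\le2Y+2\lambda$, except with probability $2e^{-\lambda}$.

Call a table \emph{rich} if it has at least $n/\ell$ useful pairs. There are at most $\ell F/n$ rich tables. There are at most $S\ell$ draws, so the other tables yield $O(\lambda)$ useful draws.

In each rich table, split the buckets that have useful pairs into $O(\log n)$ groups. Do this so that within a group the numbers of useful pairs differ by at most a factor $2$. Suppose group $k$ has $G_k$ buckets, of which $z_k$ are eventually hit by useful draws. Condition on a draw being useful and falling in group $k$, at a time when $z$ of its buckets have been hit. It then \emph{repeats} one of those buckets with probability at least $z/(2G_k)$.

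There are at most $S$ repeats in all. Indeed, the revealed transitions form a graph on buckets with out-degree at most one and at most $S$ sources, so $\sum_y(\mathrm{indegree}(y)-1)_+\le S$. Hence $\sum_kz_k(z_k-1)/(4G_k)=O(\lambda)$. By the Cauchy--Schwarz inequality, $\sum_k(z_k-1)_+=O(\sqrt{\lambda G})$.

Adding the starting pairs, the repeats, the draws from tables that are not rich, and one draw per group gives the bound. A union bound over the starts and lengths finishes the proof.
\end{proof}

Taking expectations, $nU\lesssim S+\ell\beta|V'|+\sqrt{S\,\E G}$. Also $T\ge\ell\nu(|V'|+\E Z)/2$. Put $\beta'=\min(\beta,1/n)$, and consider which of the three terms is largest.
\begin{itemize}
\item If the first is largest, then $U\lesssim1$. Since $\E Z\gtrsim n$ and $|V'|\ge\E Z/(n\beta)$, we get $T\gtrsim\nu/\beta'\gtrsim U^3\nu/\beta'$.
\item If the second is largest, then $T\gtrsim nU\nu/\beta\ge n$, and we are done.
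\item If the third is largest, then $|V'|\gtrsim U^2/\beta'$, and again $T\gtrsim U^3\nu/\beta'$.
\end{itemize}
The function $v_y$ is the Gaussian noise operator with correlation $\alpha$ applied to the indicator of a set of measure $\mu_y$. By Nelson's inequality \cite{Nel}, this operator is a contraction from $L^3$ to $L^{1+2/\alpha^2}$. So $\beta^{\alpha^2/(2+\alpha^2)}/U\le\nu^{1/3}$. Since $3\alpha^2/(2+\alpha^2)=1-\rho_2(c)$, this says $U^3\nu\ge\beta^{1-\rho_2(c)}$. Therefore $T\gtrsim(\beta')^{-\rho_2(c)}\ge n^{\rho_2(c)}$. \hfill$\Box$

\end{document}
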